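# A short proof of the Luo–Sun–Yin characterization of the Calabi torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the pinching theorem of Luo, Sun and Yin for minimal Legendrian submanifolds of the sphere, including its sharper form in dimension three. The main step shows that a unit vector maximizing the cubic form extends to a parallel vector field. We use only the structure equations, the implicit function theorem and Hopf's maximum principle.

## 1. Introduction

Let $F:M^n\to\mathbb S^{2n+1}\subset\mathbb C^{n+1}$, $n\ge2$, be a minimal Legendrian immersion of a closed connected manifold, with second fundamental form $B$. Put
$$S=|B|^2,\qquad \Theta(p)=\max\{|B(v,v)|: v\in T_pM,\ |v|=1\}.$$
The *Calabi torus* is
$$\mathcal T=\Big\{\tfrac1{\sqrt{n+1}}\big(\sqrt n\,\exp(i\tau)\,y,\ \exp(-in\tau)\big):\ \tau\in\mathbb R,\ y\in\mathbb S^{n-1}\subset\mathbb R^n\Big\}.$$

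**Theorem** (Luo–Sun–Yin [6, Theorem 1.1]). *Suppose that one of the following holds on all of $M$:*

- **(A)** $S\le\frac{n+2}{\sqrt n}\,\Theta$;
- **(B)** $n=3$ *and* $S\le2+\Theta^2$.

*Then $F$ is totally geodesic or, up to a unitary transformation, a finite covering of $\mathcal T$.*

### Previous work

The original proof [6] maximizes the cubic form on the unit tangent bundle, a method going back to Ros [8]. In the arXiv version, to which our comparisons refer, it has four parts:

1. It estimates the Simons identity using Newton's inequality and a further inequality with radicals.
2. It proves that $\Theta$ is Lipschitz and that the maximizing direction is locally unique and smooth.
3. It applies the strong maximum principle to $\Theta$.
4. It quotes [5] to identify the immersion, and [10] for $n=2$.

Recently the same authors [7] proved the Luo–Sun conjecture: for $n\ge3$, the conclusion holds whenever $S\le(n-1)(n+2)/n$. This stronger result implies the Theorem for $n\ge3$. Its proof is much longer, and rests on a tensor inequality of degree six that is treated separately in several spectral ranges and dimensions. Wu and Yang [9] obtained the same conclusion under a different hypothesis, $S+\lambda_2\le n+1$, where $\lambda_2$ is the second largest eigenvalue of the Gram matrix of the shape operators. None of these results is used below.

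### What is new

The contribution is a simpler proof. We keep the starting point of [6], a maximum of the cubic form, and make three changes.

- **The algebra is a termwise bound.** After centering the eigenvalues at their mean, it is enough to use $\sum x_j^3\ge(\min x_j)\sum x_j^2$.
- **No regularity of $\Theta$ or uniqueness of the maximizer is needed.** We continue the maximizer only as a *critical* vector. The resulting error becomes the zeroth-order term in Hopf's principle. This way of absorbing errors is familiar from other strong maximum principles, for example [2].
- **The same step gives a parallel field.** The Gauss equation and the pinching then determine $B$, and the immersion can be integrated directly. No classification theorem is quoted, and $n=2$ is not a separate case.

Sections 2–4 contain the whole proof. Section 5 records an integral inequality that follows from the same estimates.

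## 2. The cubic form

Let $\langle\,,\rangle$ be the real inner product of $\mathbb C^{n+1}$ and $D$ its flat derivative. We recall the standard structure equations. The position vector $F$ and any orthonormal tangent basis together form a unitary basis of $\mathbb C^{n+1}$. We have $B(X,Y)=iA_XY$ with $A_XY$ tangent, so
$$D_XY=\nabla_XY+iA_XY-\langle X,Y\rangle F.\tag{1}$$
The cubic form $\sigma(X,Y,Z)=\langle A_XY,Z\rangle$ is totally symmetric and trace-free, and $|\sigma|^2=S$. By the Codazzi equation, $\nabla\sigma$ is also totally symmetric and trace-free. For orthonormal $X,Y$, the Gauss equation reads
$$K(X,Y)=\langle R(X,Y)Y,X\rangle=1+\langle A_XX,A_YY\rangle-|A_XY|^2.$$

The following fact is due to Banach [1]. We include the classical bisection argument.

**Lemma 1.** *At each point, $\|A_w\|\le\Theta$ for all unit $w$, and $\Theta=\max_{|v|=1}\sigma(v,v,v)$.*

*Proof.* By definition, $\Theta$ is the maximum of $\sigma(v,v,w)=\langle A_wv,v\rangle$ over unit $v,w$. Since $A_w$ is symmetric, this gives the bound on its operator norm.

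Choose a maximizing pair $(v,w)$ with the smallest angle. Then $w\ne-v$, since $(-v,w)$ also maximizes. Equality in Cauchy–Schwarz gives $A_vv=\Theta w$ and $A_vw=\Theta v$. So $z=(v+w)/|v+w|$ satisfies $A_vz=\Theta z$, and $(z,v)$ is a maximizing pair with half the angle. Hence $v=w$. ∎

Call a unit vector $e\in T_pM$ *critical* if it is a critical point of $v\mapsto\sigma(v,v,v)$ on the unit sphere of $T_pM$. This means that
$$A_ee=ue,\qquad u=\sigma(e,e,e).$$
The Hessian at such a point is $-3(u-2A_e)|_{e^\perp}$.

Complete $e_1=e$ to an orthonormal basis with $A_ee_j=\mu_je_j$ for $j\ge2$. Sums over $j$ run from $2$ to $n$. Since $\sum\mu_j=-u$, we write
$$a=\frac u{n-1},\qquad t=\sqrt n\,a,\qquad \mu_j=-a+x_j,\qquad \sum x_j=0,\qquad |x|^2=\sum x_j^2.$$
If $\sigma'$ denotes the restriction of $\sigma$ to $e^\perp$, then
$$S=u^2+3\sum\mu_j^2+|\sigma'|^2=(n-1)(n+2)a^2+3|x|^2+|\sigma'|^2.\tag{2}$$

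We need just one component of the Simons identity, namely $Q(e):=(\Delta\sigma)(e,e,e)$. Since $\nabla\sigma$ is symmetric and trace-free, the Ricci identity gives
$$\begin{aligned}
Q(e)&=\sum_{k=1}^n\big(\nabla^2_{e_k,e}\sigma-\nabla^2_{e,e_k}\sigma\big)(e_k,e,e)\\
&=-\sum_j\big[\sigma(R(e_j,e)e_j,e,e)+2\sigma(e_j,R(e_j,e)e,e)\big]\\
&=\sum_j(u-2\mu_j)K(e,e_j).
\end{aligned}$$
Here $u-2\mu_j=(n+1)a-2x_j$, and
$$K(e,e_j)=1+u\mu_j-\mu_j^2=1-t^2+(n+1)ax_j-x_j^2.\tag{3}$$
Multiplying out and using $\sum x_j=0$, we get
$$Q(e)=(n+1)a\big[(n-1)(1-t^2)-3|x|^2\big]+2\sum x_j^3.\tag{4}$$

**Lemma 2.** *Let $e$ be critical with $u\ge0$, and put $c=\frac{2n(n+1)}{n+2}$. Then*
$$Q(e)\ge(n^2-1)a(1-t)^2+ca\Big(\frac{n+2}{\sqrt n}u-S\Big)-2(\Theta-u)|x|^2.\tag{5}$$
*If $n=3$, then also*
$$Q(e)\ge2u\,(2+u^2-S).\tag{6}$$

*Proof.* By Lemma 1, $x_j\ge a-\Theta=-(n-2)a-(\Theta-u)$. Multiply by $x_j^2$, sum, and insert in (4):
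$$Q(e)\ge a\big[(n^2-1)(1-t^2)-(5n-1)|x|^2\big]-2(\Theta-u)|x|^2.$$
We may replace $5n-1$ by $3c$, because $3c-(5n-1)=\frac{(n-1)(n-2)}{n+2}\ge0$. By (2),
$$3|x|^2\le S-\frac{n+2}{\sqrt n}u+\frac{(n-1)(n+2)}n\,t(1-t).\tag{7}$$
Substituting, and using $1-t^2-2t(1-t)=(1-t)^2$, gives (5).

If $n=3$, then $x_2=-x_3$ and $u=2a$. So (4) and (2) give
$$Q(e)=4a(2-6a^2-3|x|^2)\ge4a(2+4a^2-S),$$
which is (6). ∎

## 3. A maximizer extends to a parallel field

Assume (A) or (B), and that $F$ is not totally geodesic. Let $\theta>0$ be the maximum of $\sigma(v,v,v)$ on the unit tangent bundle, and let $Z$ be the compact set of unit vectors attaining it. Every vector in $Z$ is critical. By Lemma 1, $\Theta\le\theta$ everywhere.

We use Hopf's strong maximum principle in the following form [3, Theorem 3.5]. Let $w\ge0$ be smooth on a connected open set, with $\Delta w\le Cw$ for a constant $C\ge0$. If $w$ vanishes at one point, then $w\equiv0$.

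**Proposition 3.** *Every $e_0\in Z$ has $\mu_j\le0$ for all $j\ge2$. Near $e_0$, the set $Z$ is the graph of a local parallel unit vector field.*

*Proof.* Let $p$ be the base point of $e_0$. At $e_0$ we have $u=\Theta(p)=\theta$.

*Step 1: the maximum is nondegenerate in its fibre.* Transport $e_0$ in parallel along the geodesics through $p$. The second derivative test gives $Q(e_0)\le0$.

Under (A), inequality (5) forces $t=1$. Then (7) forces $x=0$, so $\mu_j=-a<0$.

Under (B), Lemma 1 gives $\mu_2=-\theta-\mu_3\le0$, and likewise $\mu_3\le0$.

In both cases, $u-2A_{e_0}$ is positive definite on $e_0^\perp$.

*Step 2: continuation as a critical vector.* By the implicit function theorem, the critical vectors near $e_0$ form the graph of a smooth unit field $e$ on a connected neighbourhood $U$ of $p$. Shrink $U$ so that $u=\sigma(e,e,e)$ is positive and $u-2A_e$ is positive definite on $e^\perp$.

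On $U$ we have $0<u\le\Theta\le\theta$. Hypotheses (A) and (B) give, respectively,
$$\frac{n+2}{\sqrt n}u-S\ge-\frac{n+2}{\sqrt n}(\theta-u),\qquad\quad 2+u^2-S\ge-2\theta(\theta-u).$$
The quantities $a$ and $|x|$ are bounded by (2). So Lemma 2 yields a constant $C\ge0$ with
$$Q(e)\ge-C(\theta-u)\quad\text{on }U.\tag{8}$$

*Step 3: the maximum principle.* Write $\nabla_k=\nabla_{e_k}$. Since $\nabla_ke\perp e$, we have $\sigma(e,e,\nabla_ke)=0$. Hence $\nabla_ku=(\nabla_k\sigma)(e,e,e)$, and
$$\Delta u=Q(e)+3\sum_{k=1}^n(\nabla_k\sigma)(e,e,\nabla_ke).$$
Differentiating $A_ee=ue$ and pairing with $\nabla_ke$ gives
$$(\nabla_k\sigma)(e,e,\nabla_ke)=\langle(u-2A_e)\nabla_ke,\nabla_ke\rangle.$$
Together with (8), this shows that
$$\Delta u+C(\theta-u)\ \ge\ 3\sum_{k=1}^n\langle(u-2A_e)\nabla_ke,\nabla_ke\rangle\ \ge\ 0.\tag{9}$$
Thus $w=\theta-u\ge0$ satisfies $\Delta w\le Cw$ and $w(p)=0$. By Hopf's principle, $u\equiv\theta$ on $U$. So the graph of $e$ lies in $Z$, and it coincides with $Z$ near $e_0$. The left side of (9) now vanishes, so $\nabla e=0$. ∎

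## 4. Proof of the Theorem

By Proposition 3, $Z$ is a compact manifold and $Z\to M$ is a local diffeomorphism, hence a covering. The universal cover of $M$ therefore carries a global parallel unit field $e$ with values in $Z$. It also carries a function $s$ with $ds=\langle e,\cdot\rangle$. We work on this cover.

**The second fundamental form.** Since $e$ is parallel, $K(e,e_j)=0$. By (3) and Proposition 3, every $\mu_j$ is the unique nonpositive root of $\mu^2-\theta\mu-1$. Hence $x=0$, and (3) gives $t=1$. That is,
$$a=1/\sqrt n,\qquad\theta=(n-1)a,\qquad\mu_j=-a.$$
Either hypothesis now gives $S\le(n-1)(n+2)/n$, so $\sigma'=0$ by (2). For tangent $X$ put $X'=X-ds(X)e$. Then, for $Y\perp e$,
$$A_Xe=\theta\,ds(X)e-aX',\qquad A_XY=-a\,ds(X)Y-a\langle X,Y\rangle e.$$

**The immersion.** We integrate in the usual way for Calabi products (compare [4]). Put
$$P=aF-ie,\qquad W=F+iae,\qquad\text{so that}\quad F=\frac{W+aP}{1+a^2}.$$
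Both $P$ and $W$ have length $\sqrt{1+a^2}$. They are Hermitian-orthogonal to each other and to $e^\perp\subset TM$. For a tangent field $Y\perp e$, equation (1) and $na^2=1$ give
$$\begin{aligned}
D_XP&=ina\,ds(X)\,P,\\
D_XW&=-ia\,ds(X)\,W+(1+a^2)X',\\
D_XY&=-ia\,ds(X)\,Y+\nabla_XY-\langle X,Y\rangle W,
\end{aligned}$$
where $\nabla_XY\perp e$.

By the first equation, $P_0=\exp(-inas)P$ is constant. By the other two, the real $n$-plane
$$V=\exp(ias)\,(\mathbb RW\oplus e^\perp)$$
contains the derivatives of all its sections, so it is constant too.

An orthonormal basis of $V$, together with $P_0/|P_0|$, is a unitary basis. After a unitary transformation we may therefore assume that $V=\mathbb R^n\times\{0\}$ and $P_0=(0,\sqrt{1+a^2})$. Then $W=\sqrt{1+a^2}\,\exp(-ias)(y,0)$ with $y\in\mathbb S^{n-1}$. With $\tau=-as$ we obtain
$$F=\tfrac1{\sqrt{n+1}}\big(\sqrt n\,\exp(i\tau)\,y,\ \exp(-in\tau)\big)\in\mathcal T.$$

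The set $\mathcal T$ is a connected embedded $n$-manifold, being an orbit of $\mathbb S^1\times SO(n)$. Since $M$ is closed, the local diffeomorphism $F:M\to\mathcal T$ is a finite covering. ∎

**Remark.** Under (B), pointwise algebra alone does not give $\mu_2=\mu_3$. Take $\sigma'=0$ and $\mu_{2,3}=-\theta/2\pm\delta$, where $3\theta^2+12\delta^2=4$ and $\delta$ is small. These cubic forms all satisfy $S=2+\Theta^2$ and $Q(e)=0$. It is the conclusion $\nabla e=0$ that excludes $\delta\ne0$.

## 5. A by-product

It is remarked in [6, Remark 3.1] that the maximum principle argument given there yields no integral inequality. Lemma 2 yields one for each hypothesis. This section is not needed for the Theorem.

**Proposition 4.** *Every closed minimal Legendrian submanifold $M^n$ of $\mathbb S^{2n+1}$, $n\ge2$, satisfies*
$$\int_M\Theta\Big(S-\frac{n+2}{\sqrt n}\Theta\Big)\ge0.$$
*If $n=3$, it also satisfies $\int_M\Theta\,(S-2-\Theta^2)\ge0$.*

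*Proof.* We may assume that $M$ is connected. Let $h$ be the continuous function $\frac{c}{n-1}\Theta\big(\frac{n+2}{\sqrt n}\Theta-S\big)$ or, for the second claim, $2\Theta(2+\Theta^2-S)$. By Lemmas 1 and 2, $Q(e)\ge h(p)$ whenever $e$ maximizes the cubic form on the unit sphere of $T_pM$.

Suppose that $\int_Mh>0$. Choose a smooth function $g<h$ with $\int_Mg=0$, and solve $\Delta\phi=g$. Let $(p,e)$ maximize $\sigma(v,v,v)-\phi(q)$ over all $q\in M$ and unit $v\in T_qM$. Then $e$ is a maximizer in its fibre. The second derivative test of Step 1 gives $Q(e)\le\Delta\phi(p)<h(p)$, a contradiction. ∎
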